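# Divisibility of the number of linear representations of an arbitrary finite p-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Wang bounded the p-adic valuation of $|\mathrm{Hom}(G,GL_n(\mathbb F_q))|$ for abelian p-groups when $p\nmid q$, and for cyclic p-groups when $p\mid q$. We remove both restrictions. For $p\mid q$, his quadratic bound for the cyclic group of order $p^u$ holds for every finite group having that group as a quotient. For $p\nmid q$, we determine the optimal linear rate for every finite p-group. We also settle Wang's conjecture comparing $v_p|\mathrm{Hom}(G,H)|$ with the p-rank of $H$.

## 1. Known and new results

Let $p$ be a prime, $v$ the p-adic valuation, and $q$ a prime power. For a finite group $G$ put
$$h_n=|\mathrm{Hom}(G,GL_n(\mathbb F_q))|.$$
Write $\mathrm{rk}_pH$ for the largest rank of an elementary abelian p-subgroup of $H$.

### Previous work

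Frobenius (for cyclic $G$) and Yoshida [Y] (for abelian $G$) proved that $\gcd(|G|,|H|)$ divides $|\mathrm{Hom}(G,H)|$. Asai and Yoshida conjectured that $\gcd(|G/G'|,|H|)$ always does; see Khudyakov [K] for recent progress. For fixed $G$ these divisors are bounded. Divisors growing with $n$ were found for $H=S_n$ by Krattenthaler–Müller [KM] and Takegahara [T], among others.

For general linear groups, the best results I know are Wang's [W].

* If $p\nmid q$ and $G$ is an **abelian** p-group, then $v(h_n)$ has an explicit lower bound of linear growth, attained periodically [W, Theorems 2.18, 2.19, 2.21].
* If $p\mid q$ and $G$ is **cyclic** of order $k=p^u$, then $v(h_n)\ge v(q)\frac{k-1}{k+1}\binom n2$, with equality for $n\equiv0,1\pmod{k+1}$ [W, Theorem 3.4]. The non-cyclic case is left open, even for abelian groups.

Wang also conjectured [W, §4] that if $p$ divides $|G|$, there are constants $0<c_G<C_G$ such that
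$$c_G\,\mathrm{rk}_pH\le v|\mathrm{Hom}(G,H)|\le C_G\,\mathrm{rk}_pH\quad\text{for all finite groups }H.\tag{1}$$

### New results

**Theorem 1.** Let $p\mid q$, and let $G$ be any finite group with a cyclic quotient of order $k=p^u$. Then for all $n$,
$$q^{\left\lceil\frac{k-1}{k+1}\binom n2\right\rceil}\ \text{ divides }\ h_n .$$

For an abelian p-group one can take $k=\exp G$, and for every nontrivial p-group one can take $k=p$. This gives the quadratic bound left open in [W]. By Wang's equality case, the constant is optimal as a function of $k$. I do not determine the optimal constant for each individual non-cyclic group.

**Theorem 2.** Let $p\nmid q$, let $d$ be the order of $q$ modulo $p$, and let $G$ be any finite p-group. There are an integer $L\ge 0$ and a rational number $c$, both effectively computable, such that
$$v(h_n)\ge cn-O(1)\ \text{ for all } n,\qquad v(h_n)=cn\ \text{ whenever } dp^L\mid n .$$

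There is no exception for $p=2$. Theorem 6 gives the precise bound, with $L$ and $c$ obtained from a finite recursion. Corollary 9 gives closed formulas for two families of groups.

**Theorem 3.** Let $G$ be a finite group and $P$ its largest p-group quotient.

1. For every finite group $H$,
$$v|\mathrm{Hom}(G,H)|\ge\Big(1-\frac1{|P|}\Big)\mathrm{rk}_pH .$$
2. For each $G$, the constant $1-1/|P|$ is best possible.
3. If $P\ne1$, then $v|\mathrm{Hom}(G,H)|$ is unbounded on groups $H$ of p-rank $1$.

Thus the lower bound in (1) holds exactly when $p$ divides $|G/G'|$, and in that case the upper bound fails.

The three proofs are independent, and notation introduced in a section is local to it.

## 2. The modular case

Let $p\mid q$, $v_q=v/v(q)$ and $V=\mathbb F_q^n$. Then $v_q|GL(V)|=\binom n2$.

We replace $G$ by an infinite cover $\Gamma$, for which many weighted counts of representations are divisible by $q^{\binom n2}$. We then express $h_n$ through such counts with controlled denominators.

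Let $G/G_0$ be cyclic of order $k$, and choose a p-element $g\in G$ mapping to a generator. Put $\nu=g^k\in G_0$. Let $\Gamma=G_0\rtimes\langle t\rangle$, where $t$ has infinite order and acts on $G_0$ as $g$ does. Then $G$ is the quotient of $\Gamma$ by the relation $t^k=\nu$.

Let $\Omega$ be the set of homomorphisms $\phi:\Gamma\to GL(V)$ with $\phi(t)$ unipotent. For $\phi\in\Omega$ write
$$x=\phi(t)-1,\qquad y=\phi(\nu)-1 .$$
Since $(1+x)^k=1+x^k$, we have
$$h_n=\#\{\phi\in\Omega: x^k=y\}.$$

### 2.1 Framed representations

The following consequence of Frobenius's theorem is known; see for example [F].

**Lemma 4.** Let $C$ be a subgroup of a finite group $A$, normalized by a p-element $\tau$. The number of p-elements in $\tau C$ is divisible by the p-part $|C|_p$ of $|C|$.

*Proof.* Choose $e\ge1$ with $\tau^{p^e}=1$. Let $H\le A\times\mathbb Z/p^e$ be generated by $C$ and $(\tau,1)$, so that $H/C$ is cyclic of order $p^e$. Let $H_1$ be the subgroup of index $p$ containing $C$. By Frobenius's theorem, the numbers of p-elements in $H$ and in $H_1$ are both divisible by $p^{e-1}|C|_p$.

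The set $H\setminus H_1$ consists of $(p-1)p^{e-1}$ cosets of $C$. Each contains as many p-elements as $\tau C$, because raising to a power prime to $p$ permutes the p-elements. The lemma follows. ∎

Fix finite-dimensional $\mathbb F_q$-spaces $U,U'$. A *framed representation* is a triple $(\phi,\alpha,\pi)$ with $\phi\in\Omega$ and linear maps $\alpha:U\to V$ and $\pi:V\to U'$. An element $c\in GL(V)$ sends it to $(c\phi c^{-1},c\alpha,\pi c^{-1})$. Call two framed representations *equivalent* if
$$\phi|_{G_0}=\phi'|_{G_0},\qquad \phi(\gamma)\alpha=\phi'(\gamma)\alpha',\qquad \pi\phi(\gamma)=\pi'\phi'(\gamma)\quad\text{for all }\gamma\in\Gamma .$$
This forces $\alpha=\alpha'$ and $\pi=\pi'$. The group $GL(V)$ permutes the equivalence classes.

The next lemma adapts the method of twisting by a centralizer used in [GR], [KlM] and [F].

**Lemma 5.** Let $\theta$ be a $\mathbb Z_p$-valued function on framed representations that is $GL(V)$-invariant and constant on equivalence classes. Then the sum of its values lies in $q^{\binom n2}\mathbb Z_p$.

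*Proof.* The stabilizer $C$ of the class of $(\phi,\alpha,\pi)$ consists of the elements $c$ that centralize $\phi(G_0)$ and satisfy
$$c\,\phi(\gamma)\alpha=\phi(\gamma)\alpha,\qquad \pi\phi(\gamma)\,c=\pi\phi(\gamma)\qquad(\gamma\in\Gamma).$$
It is normalized by $\phi(\Gamma)$. Put $\tau=\phi(t)$.

Let $(\phi',\alpha,\pi)$ lie in the class, and put $\tau'=\phi'(t)$. Then $\tau^{-1}\tau'$ centralizes $\phi(G_0)$, and
$$\tau'\phi(\gamma)\alpha=\phi'(t\gamma)\alpha=\tau\phi(\gamma)\alpha,\qquad \pi\phi(\gamma)\tau^{-1}\tau'=\pi\phi'(\gamma t^{-1})\tau'=\pi\phi(\gamma).$$
Hence $\tau'\in\tau C$.

Conversely, any unipotent $\tau'\in\tau C$ extends $\phi|_{G_0}$ to some $\phi'\in\Omega$. For every $\gamma$ we have $\phi'(\gamma)\in\phi(\gamma)C=C\phi(\gamma)$, so $(\phi',\alpha,\pi)$ lies in the class.

By Lemma 4, the size of the class is divisible by $|C|_p$. The class has $|GL(V):C|$ translates, and $\theta$ is constant on their union. The size of that union is divisible by $q^{\binom n2}$. ∎

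### 2.2 Proof of Theorem 1

Regard a space with a nilpotent operator as an $\mathbb F_q[X]$-module. Suppose $B$ is such a module, of dimension $b$, with Jordan blocks of sizes $b_1,\dots,b_r$, and let $r_l$ be the number of blocks of size $l$. The algebra $\mathrm{End}\,B$ has dimension $\sum_{i,j}\min(b_i,b_j)$, and its quotient by the radical is $\prod_l M_{r_l}(\mathbb F_q)$. Therefore
$$v_q|\mathrm{Aut}\,B|=\sum_{i,j}\min(b_i,b_j)-\sum_l\binom{r_l+1}2\le r(b-1).\tag{2}$$

**Step 1: splitting off the long Jordan blocks.** Let $B$ run over representatives of the nilpotent modules of dimension at most $n$ whose blocks all have size greater than $k$. We include $B=0$. Write $b=\dim B$ and $m=n-b$, and let $r$ be the number of blocks. Then $r\le b/(k+1)$.

Let $\Omega_B$ be the set of triples $(\phi,\iota,\pi)$, with $\phi\in\Omega$ and linear maps $\iota:B\to V$ and $\pi:V\to B$, such that
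$$\pi\iota=1,\qquad x\iota=\iota X,\qquad \pi x=X\pi,\tag{3}$$
$$y=\iota X^k\pi.\tag{4}$$
For such a triple put $K=\ker\pi$. Then $V=\iota B\oplus K$, both summands are $x$-stable, and $\dim K=m$. The operator $x^k-y$ vanishes on $\iota B$ and equals $x^k$ on $K$. So $x^k=y$ if and only if $x^kK=0$. Let $H_B$ be the number of triples in $\Omega_B$ with this property. We claim that
$$h_n=\sum_B\frac{H_B}{|\mathrm{Aut}\,B|\,q^{2rm}}.\tag{5}$$

Fix $\phi$ with $x^k=y$. There is a unique $B$ such that $(V,x)\cong B\oplus K_0$ with $X^kK_0=0$, and $\phi$ contributes to $H_B$ only for this $B$. Every pair $(\iota,\pi)$ satisfying (3) has $\ker\pi\cong K_0$. Thus $\iota X^k\pi=x^k=y$, and (4) is automatic.

Write $\iota=(\iota_1,\iota_2)$ and $\pi=(\pi_1,\pi_2)$ with respect to $B\oplus K_0$. Condition (3) says that these are module maps with $\pi_1\iota_1=1-\pi_2\iota_2$. Since $B$ and $K_0$ have no common indecomposable summand, $\pi_2\iota_2$ lies in the radical of $\mathrm{End}\,B$. So $\iota_2$ and $\pi_2$ are arbitrary, $\iota_1$ is any automorphism, and $\pi_1$ is then determined. Both $\mathrm{Hom}(B,K_0)$ and $\mathrm{Hom}(K_0,B)$ have dimension $rm$. Hence there are $|\mathrm{Aut}\,B|\,q^{2rm}$ pairs, which proves (5).

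**Step 2: detecting the condition $x^kK=0$.** We show that
$$v_q(H_B)\ge\binom n2-\Big\lfloor\frac{m(m-1)}{k+1}\Big\rfloor.\tag{6}$$

Conditions (3) and (4) are $GL(V)$-invariant. They involve only $\iota,\pi,x\iota,\pi x$ and $y$, so they depend only on the equivalence class. If $m=0$, then $H_B=|\Omega_B|$ and (6) follows from Lemma 5.

Let $m\ge1$ and $s=\lfloor (m-1)/(k+1)\rfloor$. Enlarge the framing by vectors $u_1,\dots,u_s\in V$, so that $U=B\oplus\mathbb F_q^s$ and $U'=B$. Define $\theta$ to be zero unless
$$(\phi,\iota,\pi)\in\Omega_B,\qquad \pi u_i=0,\qquad x^{k+1}u_i=0\quad(1\le i\le s).$$
When these conditions hold, let $j$ be the dimension of the span of $x^ku_1,\dots,x^ku_s$, and put
$$\theta=\frac{(-1)^jq^{\binom j2}}{\prod_{i=0}^{j-1}(q^s-q^i)}=\prod_{i=0}^{j-1}\frac1{1-q^{s-i}}\in\mathbb Z_p .$$
The vectors $x^lu_i$ depend only on the equivalence class, so Lemma 5 applies to $\theta$.

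Fix a triple in $\Omega_B$. Put $W=x^kK$ and $\rho=\dim(W\cap\ker x)$. Then $\rho$ is the number of blocks of $x|_K$ of size greater than $k$.

The map $K^s\to W^s$ given by $x^k$ has fibres of size $q^{sm}|W|^{-s}$. For $j\le s$, each $j$-dimensional subspace of $W\cap\ker x$ is spanned by exactly $\prod_{i<j}(q^s-q^i)$ ordered $s$-tuples. Therefore
$$q^{-sm}\sum_{u_1,\dots,u_s}\theta=|W|^{-s}\sum_{j=0}^{s}(-1)^jq^{\binom j2}\binom{\rho}{j}_q .\tag{7}$$

If $\rho\le s$, the q-binomial theorem shows that (7) equals $1$ when $W=0$ and equals $0$ otherwise.

Suppose $\rho>s$. Since $\rho(k+1)\le m\le(s+1)(k+1)$, we have $\rho=s+1$ and $m=\rho(k+1)$, and all blocks of $x|_K$ have size exactly $k+1$. Call such a triple *exceptional*. Here $|W|=q^{s+1}$, and only the term $j=\rho$ is missing from the vanishing q-binomial sum. So (7) equals $(-1)^sq^{-\binom{s+1}2}$.

Let $E_B$ be the number of exceptional triples. Summing (7) over $\Omega_B$ and applying Lemma 5 gives
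$$H_B+(-1)^sq^{-\binom{s+1}2}E_B\in q^{\binom n2-sm}\,\mathbb Z_p.\tag{8}$$

The stabilizer in $GL(V)$ of an exceptional triple embeds in $\mathrm{Aut}(K,x)$. By the equality in (2), $v_q|\mathrm{Aut}(K,x)|=\rho m-\binom{\rho+1}2$. So if $E_B\neq0$, counting orbits gives
$$v_q\big(q^{-\binom{\rho}2}E_B\big)\ge\binom n2-\rho(m-1)=\binom n2-\frac{m(m-1)}{k+1}.$$
Also $sm\le m(m-1)/(k+1)$. As $sm$ and $\rho(m-1)$ are integers, (8) implies (6).

**Step 3: conclusion.** By (2) and (6), the term of (5) indexed by $B$ lies in $q^{\binom n2-\ell}\mathbb Z_p$, where $\ell$ is the integer
$$\ell=r(b-1)+2rm+\Big\lfloor\frac{m(m-1)}{k+1}\Big\rfloor\le\frac{b(b-1)+2bm+m(m-1)}{k+1}=\frac{n(n-1)}{k+1}.$$
Since $\binom n2-\frac{n(n-1)}{k+1}=\frac{k-1}{k+1}\binom n2$, the theorem follows. ∎

**Remark.** This gives a dichotomy for all finite groups when $p\mid q$.

* If $p$ divides $|G/G'|$, then $v(h_n)=\Theta(n^2)$. The upper bound follows from $h_n\le q^{|G|n^2}$.
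* Otherwise $p\nmid h_n$ for every $n$. Indeed, conjugation by a regular unipotent element $J$ shows that $h_n\equiv|\mathrm{Hom}(G,C(J))|\pmod p$. The centralizer $C(J)$ is abelian, so this number is prime to $p$.

## 3. The non-modular case

Let $G$ be a finite p-group, let $p\nmid q$, and let $d$ be the order of $q$ modulo $p$. Put
$$\lambda_t=v(q^{dp^t}-1),\qquad g_n=v|GL_n(\mathbb F_q)| .$$
Recall that $v(q^i-1)$ equals $\lambda_{v(i)}$ if $d\mid i$, and equals $0$ otherwise. Also $\lambda_{t+1}=\lambda_t+1$, unless $p=2$, $t=0$ and $\lambda_0=1$.

For a simple $\mathbb F_qG$-module $S$, put $n_S=\dim S$. Let $Q_S$ be the order of the field $\mathrm{End}_G S$, and let $m_S$ be the dimension of $S$ over that field. Then $Q_S^{m_S}=q^{n_S}$ and $\sum_S n_Sm_S=|G|$. The number $m_S$ is the degree of an absolutely irreducible representation, so it is a power of $p$.

If $S$ is nontrivial, the image of $G$ has a central element of order $p$, so $Q_S\equiv1\pmod p$. Moreover $\mathrm{End}_GS$ embeds in the splitting field obtained by adjoining the $|G|$-th roots of unity to $\mathbb F_q$. Hence $n_S$ is $d$ times a power of $p$.

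### 3.1 The precise statement

Define rational numbers $A_t$ and $w_t$, for $t\ge0$, by
$$A_t=\sum_{S:\ n_S\le dp^t}\frac{n_S}{q^{dp^t/m_S}-1}=\sum_{j=0}^tp^jw_j^{\,p^{t-j}} .$$
So $(w_t)$ is the Witt vector with ghost components $(A_t)$. With $A_{-1}=0$, put
$$B_t=\frac{A_t-A_{t-1}}{p^t},\qquad \beta_t=-v(B_t),\qquad \omega_t=-v(w_t).$$

Call an index $L$ **terminal** if $\omega_L>0$ and the following hold:

* (a) $\omega_L\ge p^{L-j}\omega_j+L-j$ for every $j<L$ with $\omega_j>0$;
* (b) $\beta_{L+i}<p^i\omega_L+\frac{p^i-1}{p-1}$ for every $i\ge1$.

We have $v(A_t)\ge-\lambda_t$, so $\beta_t\le t+\lambda_t$. This bound is linear in $t$, so checking (b) is a finite computation.

**Theorem 6.** Every sufficiently large index is terminal. Let $L$ be terminal, $N=dp^L$ and $m=\lfloor n/N\rfloor$. Then
$$v(h_n)\ge g_n-v(m!)-\frac nN\,\omega_L,$$
with equality whenever $N\mid n$. If $\omega_t\le0$ for all $t<L$, then $n/N$ may be replaced by $m$.

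Reading growth rates from Witt coordinates is a familiar idea from the work of Robba and Pulita on rank one p-adic differential equations. We prove what we need directly.

### 3.2 Terminal indices

**Lemma 7.** A terminal index exists. If $L$ is terminal, then so is $L+1$, and $\omega_{L+1}=p\omega_L+1$.

*Proof.* Subtracting consecutive defining equations gives
$$w_t=B_t-\sum_{j<t}\frac{w_j^{p^{t-j}}-w_j^{p^{t-j-1}}}{p^{t-j}}.\tag{9}$$
If $\omega_j\le0$, the $j$-th summand lies in $\mathbb Z_p$. If $\omega_j>0$, it has valuation $-T_j(t)$, where $T_j(t)=p^{t-j}\omega_j+t-j$. Below, $j$ ranges only over indices with $\omega_j>0$. Note that
$$T_j(t+1)=pT_j(t)+1-(p-1)(t-j).\tag{10}$$

Let $L$ be terminal. By (a) and (10), $T_j(L+1)<p\omega_L+1=T_L(L+1)$ for $j<L$. By (b), $\beta_{L+1}<p\omega_L+1$. So (9) gives $\omega_{L+1}=p\omega_L+1$, and conditions (a) and (b) for $L+1$ follow.

We now prove existence. Put $Y_S=q^{dp^t/m_S}$, which tends p-adically to $1$ as $t\to\infty$. For large $t$,
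$$(q^{dp^t}-1)A_t=\sum_Sn_S\big(1+Y_S+\dots+Y_S^{m_S-1}\big),$$
and the right side tends to $|G|\neq0$. Hence $v(A_t)\to-\infty$, so $\omega_{j_0}>0$ for some $j_0$.

Choose $t_0>j_0$ such that $\beta_t<p^{t-j_0}$ for all $t\ge t_0$. For such $t$ put $M_t=\max_{j<t}T_j(t)$, so that $M_t\ge p^{t-j_0}$. If this maximum is attained by only one $j$, then (9) gives $\omega_t=M_t$, and $t$ is terminal.

Suppose instead that for every $t\ge t_0$ the least maximizer $a_t$ and the greatest maximizer $b_t$ are distinct. Reducing $T_{a_t}(t)=T_{b_t}(t)$ modulo $p$ gives $p\mid b_t-a_t$. By (10), $T_j(t+1)<T_{b_t}(t+1)$ for all $j<b_t$, so $a_{t+1}\ge b_t$. Thus $b_{t+1}\ge b_t+2$ for all $t\ge t_0$. This contradicts $b_t<t$ for large $t$. ∎

### 3.3 Factoring the generating function

Let $f(Q,z)=\sum_{n\ge0}z^n/|GL_n(\mathbb F_Q)|$. Semisimplicity and the orbit–stabilizer theorem give the formula of [CTY]:
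$$F(z):=\sum_{n\ge0}\frac{h_nz^n}{|GL_n(\mathbb F_q)|}=\prod_Sf(Q_S,z^{n_S}).$$

We use the following published integrality theorem. There are Laurent polynomials $K_a\in\mathbb Z[X^{\pm1}]$, independent of $Q$ and with $K_1=1$, such that
$$\log f(Q,z)=\sum_{a,b\ge1}\frac{K_a(Q^b)}{b\,(Q^b-1)}\,z^{ab}.\tag{11}$$
This is the two-loop case of Reineke's theorem [R, §§5–6]; in his notation $f(Q,z)=H(Q^{-1},-z)$. It is also a case of [KS, Theorem 9], and is proved in [W, Appendix B].

Let $E(z)=\exp\sum_{i\ge0}z^{p^i}/p^i\in1+z\mathbb Z_p[[z]]$ be the Artin–Hasse exponential.

**Lemma 8.** There are $U\in1+z\mathbb Z_p[[z]]$ and $\gamma_j\in\mathbb Z_p$, with $\gamma_1=1$, such that
$$F(z)=U(z)\prod_{j\ge1}\prod_{t\ge0}E\big(w_tz^{jdp^t}\big)^{\gamma_j/d}.$$

*Proof.* Let $\mathcal I=\log(1+z\mathbb Z_p[[z]])$. This is a $\mathbb Z_p$-module, closed under $z$-adically convergent sums and under the substitutions $z\mapsto z^j$.

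By the Dieudonné–Dwork lemma, $\sum_{i\ge0} c_iz^{p^i}/p^i\in\mathcal I$ whenever all $c_i\in\mathbb Z_p$ and $c_i\equiv c_{i-1}\pmod{p^i}$ for $i\geq1$. For an integer $Q$ we have $Q^{p^i}\equiv Q^{p^{i-1}}\pmod{p^i}$. Hence
$$\sum_{i\ge0}R(Q^{p^i})\frac{z^{p^i}}{p^i}\in\mathcal I\tag{12}$$
whenever $R$ is a quotient of integer polynomials whose denominator is prime to $p$ at $Q$.

In (11) write $b=up^i$ with $p\nmid u$. First suppose $Q\equiv1\pmod p$. The function
$$R(X)=\frac{K_a(X^u)}{X^u-1}-\frac{K_a(1)}{u(X-1)}$$
is an integer Laurent polynomial divided by $u(1+X+\dots+X^{u-1})$, so (12) applies to it. Thus
$$\log f(Q,z)\equiv\sum_{j\ge1}\gamma_j\sum_{i\ge0}\frac{z^{jp^i}}{p^i(Q^{p^i}-1)}\pmod{\mathcal I},\qquad \gamma_j=\sum_{au=j,\ p\nmid u}\frac{K_a(1)}{u^2}.\tag{13}$$

This covers every nontrivial $S$. For the trivial module take $Q=q$ in (11). By (12), the terms with $d\nmid u$ sum to an element of $\mathcal I$. The remaining terms sum to $\frac1d\log f(q^d,z^d)$, to which (13) applies.

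Summing over $S$, we obtain modulo $\mathcal I$
$$\log F(z)\equiv\sum_{j\ge1}\frac{\gamma_j}d\sum_{t\ge0}\frac{A_t}{p^t}z^{jdp^t}=\sum_{j\ge1}\frac{\gamma_j}d\sum_{t\ge0}\log E\big(w_tz^{jdp^t}\big).$$
The last equality is the definition of the $w_t$. ∎

### 3.4 Proofs of Theorems 6 and 2

The first assertion of Theorem 6 follows from Lemma 7. Let $L$ be terminal. In Lemma 8, absorb all factors with $\omega_t\le0$ into $U$. For the remaining indices, condition (a) and Lemma 7 give
$$\omega_t<p^{t-L}\omega_L\quad(t<L),\qquad \omega_{L+i}=p^i\omega_L+\frac{p^i-1}{p-1}\quad(i\ge0).$$

Each series $E(z)^{\gamma_j/d}$ has coefficients in $\mathbb Z_p$. Expand the product, taking the term of degree $n_0$ from $U$ and the $e_{j,t}$-th term from the factor indexed by $(j,t)$. Put $e_t=\sum_je_{j,t}$. Each contribution to $[z^n]F$ is then a $\mathbb Z_p$-multiple of $\prod_tw_t^{e_t}$, and
$$n=n_0+\sum_{j,t}jdp^te_{j,t}\ge\sum_tdp^te_t .$$

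Put $m'=\sum_{i\ge0}e_{L+i}p^i$, so that $m'\le m$. Then
$$\sum_te_t\omega_t\le\omega_L\sum_te_tp^{t-L}+\frac{m'-\sum_ie_{L+i}}{p-1}\le\frac nN\omega_L+v(m!).\tag{14}$$
The second inequality uses Legendre's formula for $v(m'!)$, together with the fact that $\sum_ie_{L+i}$ is at least the base-$p$ digit sum of $m'$. These two sums are equal only when the $e_{L+i}$ are the digits of $m'$.

Since $v(h_n)=g_n+v([z^n]F)$, this proves the lower bound. If no index $t<L$ remains, then $\sum_te_tp^{t-L}=m'\le m$, which gives the stated refinement.

Now let $n=Nm$. Equality throughout (14) forces the following:

* $e_t=0$ for $t<L$;
* $m'=m$, and hence $n_0=0$ and $e_{j,t}=0$ for $j>1$;
* the $e_{1,L+i}$ are the base-$p$ digits of $m$.

So exactly one contribution attains equality. For $e<p$, the coefficient of $z^e$ in $E(z)^{1/d}$ is $1/(d^ee!)$, a unit. That contribution therefore has valuation exactly $-m\omega_L-v(m!)$, and all others have larger valuation. This proves Theorem 6.

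For Theorem 2, take a terminal $L\ge1$. Then $v(q^{Nj}-1)=\lambda_L+v(j)$ for $j\ge1$, and $v(q^{Nj+r}-1)=v(q^r-1)$ for $0<r<N$. Hence
$$g_{Nm+r}=mg_N+v(m!)+g_r\qquad(0\le r<N).$$
Put
$$c=\frac{g_N-\omega_L}{N}.$$
Theorem 6 gives $v(h_n)\ge cn-g_N$ for all $n$, and $v(h_n)=cn$ when $N\mid n$. ∎

### 3.5 Closed formulas

**Corollary 9.**

1. Let $|G/G'|=p^a$. Suppose $\lambda_0\ge a+1$ if $p$ is odd, and $\lambda_0\ge a+2$ if $p=2$. Then $v(h_n)\ge a\lfloor n/d\rfloor$, with equality when $d\mid n$.
2. Let $p\ge5$ and $\lambda_0=1$, and let $G$ have exponent $p$ and order $p^a$. Put $L=\lceil a/2\rceil$. Then
$$v(h_n)\ge\sum_{i=0}^L\Big\lfloor\frac n{dp^i}\Big\rfloor-(2L+1-a)\Big\lfloor\frac n{dp^L}\Big\rfloor,$$
with equality when $dp^L\mid n$.

*Proof.* Let $N_{i,t}$ be the number of absolutely irreducible representations of degree $p^i$ realizable over the field with $q^{dp^{t-i}}$ elements. Splitting each $S$ over $\overline{\mathbb F}_q$ gives
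$$A_t=\sum_{i\le t}\frac{p^iN_{i,t}}{q^{dp^{t-i}}-1}.$$

(1) All $p^a$ linear characters are realizable over $\mathbb F_{q^d}$, so $\omega_0=\lambda_0-a$. They act by tensor product on the representations counted by $N_{i,t}$. The stabilizer of $\chi$ has order at most $p^{2i}$, since each of its elements occurs in $\chi\otimes\chi^*$. Thus $v(N_{i,t})\ge a-2i$.

It follows that $v(A_t)\ge-\omega_0-t$ and $\beta_t\le\omega_0+2t$. As $(p-1)\omega_0\ge2$, we get $\beta_t\le p^t\omega_0$. So $L=0$ is terminal, and Theorem 6 gives the claim.

(2) Here $\mathbb F_{q^d}$ is a splitting field, so $N_{i,t}=N_i$ does not depend on $t$. Put $D_t=\sum_{i\le t}p^{2i}N_i$. The squares of the degrees sum to $|G|$, so $D_t\equiv p^a\pmod{p^{2t+2}}$.

Let $\xi$ be the p-adic logarithm of $q^d$, so that $v(\xi)=1$. For $p\ge5$ and $0\ne y\in p\mathbb Z_p$, we have $1/(e^y-1)\in 1/y-1/2+y\mathbb Z_p$. Hence
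$$A_t\equiv\frac{D_t}{p^t\xi}-\frac12\sum_{i\le t}p^iN_i\pmod{p^{t+1}\mathbb Z_p},$$
and so
$$B_t\equiv\frac{D_t-pD_{t-1}}{p^{2t}\xi}\equiv\frac{(1-p)p^a}{p^{2t}\xi}\pmod{\mathbb Z_p}.$$
Thus $\beta_t\le0$ for $t<L$, and $\beta_t=2t+1-a$ for $t\ge L$. By (9), $\omega_t\le0$ for $t<L$ and $\omega_L=2L+1-a$. Finally $\beta_{L+i}=\omega_L+2i\le p^i\omega_L$, so $L$ is terminal and Theorem 6 applies. ∎

**Example.** Let $G$ be the quaternion group of order $8$ and $q=3$. Then $(A_0,A_1,A_2)=(2,\frac32,\frac3{10})$, so $w_0=2$, $w_1=-\frac54$ and $\beta_2=1$. Together with $\beta_t\le 2t+2$, this shows that $L=1$ is terminal. Hence $v_2(h_n)\ge n$, with equality for even $n$. Direct counting gives $h_2=2^2\cdot25$ and $h_4=2^4\cdot1426309$.

## 4. The p-rank conjecture

Let $P=G/G_1$ be the largest p-group quotient of the finite group $G$.

**Lemma 10.** Every finite $\mathbb F_pG$-module $D$ satisfies
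$$\dim Z^1(G,D)\ge\Big(1-\frac1{|P|}\Big)\dim D.$$

*Proof.* Put $D_1=D^{G_1}$, $a=\dim D^G$ and $b=\dim H^1(P,D_1)$. Inflation is injective on $H^1$, so
$$\dim Z^1(G,D)\ge\dim D-a+b.$$

The injective hull of a finite $\mathbb F_pP$-module $M$ is free of rank $\dim M^P$. Let $I\cong(\mathbb F_pP)^a$ be the injective hull of $D_1$. Since $D_1^P=I^P$ and $H^1(P,I)=0$, the long exact sequence gives $\dim(I/D_1)^P=b$. Hence $I/D_1$ embeds in $(\mathbb F_pP)^b$. Comparing dimensions gives $(a-b)|P|\le\dim D_1\le\dim D$, which proves the lemma. ∎

**Proof of Theorem 3.**

(1) We partition the homomorphisms in the manner of Klyachko and Mkrtchyan [KlM]; see also [K, §2]. Let $E\le H$ be elementary abelian of rank $r=\mathrm{rk}_pH$. Call $\phi,\psi\in\mathrm{Hom}(G,H)$ equivalent if $\phi(g)E=\psi(g)E$ for all $g$. Put
$$D=\bigcap_{g\in G}\phi(g)E\phi(g)^{-1}.$$
This is a subgroup of $E$, and an $\mathbb F_pG$-module under conjugation through $\phi$.

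Let $\psi$ be equivalent to $\phi$, and write $\psi(h)=\phi(h)e_h$. For all $g,h\in G$,
$$\phi(h)e_h\phi(g)E=\psi(hg)E=\phi(h)\phi(g)E,$$
so $e_h\in D$. The class of $\phi$ therefore consists exactly of the maps $g\mapsto c(g)\phi(g)$ with $c\in Z^1(G,D)$.

Conjugation by $E$ permutes the classes, and the stabilizer of the class of $\phi$ is $D$. So $\mathrm{Hom}(G,H)$ is partitioned into sets of size $|E:D|\,|Z^1(G,D)|$, for various $D$. By Lemma 10, each such size has valuation at least
$$r-\frac{\dim D}{|P|}\ge\Big(1-\frac1{|P|}\Big)r.$$

(2) Let $H_m=(\mathbb F_pP)^m\rtimes P$. This is a p-group with $\mathrm{rk}_pH_m\ge m|P|$, and
$$|\mathrm{Hom}(G,H_m)|=|\mathrm{Hom}(P,H_m)|=\sum_{\alpha\in\mathrm{Hom}(P,P)}p^{mz_\alpha}.$$
Here $z_\alpha=\dim Z^1(P,\mathbb F_pP)$, with $P$ acting through $\alpha$. By Lemma 10, $z_\alpha\ge|P|-1$, and equality holds for $\alpha=\mathrm{id}$.

Let $\mu\ge1$ be the number of $\alpha$ attaining equality. For large $m$ the sum has valuation $m(|P|-1)+v(\mu)$. Letting $m\to\infty$ shows that no constant larger than $1-1/|P|$ is possible.

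(3) Let $|\mathrm{Hom}(G,C_p)|=p^e$, so that $e\ge1$. Given $j\ge1$, Dirichlet's theorem provides a prime $\ell\nmid|G|$ with $(p^e-1)\ell\equiv-1\pmod{p^j}$. Then $\ell\equiv1\pmod p$, so there is a nonabelian group $H$ of order $p\ell$. It has p-rank $1$ and exactly $\ell$ subgroups of order $p$. Every nontrivial homomorphism $G\to H$ has one of these subgroups as its image. Hence
$$|\mathrm{Hom}(G,H)|=1+\ell(p^e-1)\equiv0\pmod{p^j}.\qquad∎$$

**Remark.** If $p\mid q$, then $GL_n(\mathbb F_q)$ contains an elementary abelian group of block unitriangular matrices of order $q^{\lfloor n^2/4\rfloor}$. Theorem 3 therefore also gives
$$v(h_n)\ge v(q)\Big(1-\frac1{|P|}\Big)\Big\lfloor \frac{n^2}4\Big\rfloor .$$
This is asymptotically stronger than Theorem 1 when $G$ is a non-cyclic 2-group with $G/G'$ elementary abelian.
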